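# Pulse-length-independent suppression of multiphoton emission from waveguide-integrated GaAs quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Re-excitation limits the purity of optically triggered quantum dots. The error is linear in the pulse length for resonant driving and quadratic for two-photon excitation. Here, we propose and analyze a sequence whose leading error does not depend on the pulse length. A resonant pulse prepares the exciton that is decoupled from the waveguide, and a far-detuned circular pulse rotates it into the coupled one. In the standard four-level model with a static spectral filter, we prove that $g^{(2)}(0)$ is at most of order $(\gamma/E_b)^2+(\gamma/\Delta)^2$. Here $\gamma$ is the decay rate, $E_b$ the biexciton binding energy and $\Delta$ the detuning. For droplet-etched GaAs dots and 20 ps pulses, the leading-order bounds give $g^{(2)}(0)\lesssim5\times10^{-6}$ and, without dephasing, a two-photon interference visibility above 0.999. The emission probability is about 0.8. The results are theoretical.

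---

Photonic quantum circuits need sources that deliver one photon per clock cycle, always in the same mode. Semiconductor quantum dots (QDs) are leading candidates [1], and InAs QDs in ridge waveguides (WGs) have reached a two-photon interference visibility of 0.975 [2]. Hornung et al. integrated droplet-etched GaAs QDs with single-mode WGs and beamsplitters [3]. They obtained a background-corrected $g^{(2)}(0)$ as low as 0.071 and a corrected visibility of up to 0.939, with a raw value of 0.775. They attributed the remaining multiphoton events to stray laser light and re-excitation.

Re-excitation remains even in a perfect sample. A resonant square π pulse of length $T_p$ gives $g^{(2)}(0)\approx\gamma T_p/4$. Two-photon excitation of the biexciton improves this to $(\pi^2-8)(\gamma T_p)^2/2\pi^2$ [4], and has given $7.5\times10^{-5}$ [5], the lowest QD measurement known to us. The indistinguishability lost in the cascade can be recovered with a stimulating pulse [6] or a cavity [7]. Narrow filters [8] and interference with leaked laser light [9] remove part of the error. The approach closest to ours lets fine-structure precession carry the exciton from the driven into the collected polarization [10]. However, precession continues during and after the pulse. The error therefore still grows with $T_p$, and at most half of the emission is collected when the decay rates are equal.

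Here, we replace this precession by a rotation that starts only after the excitation has ended. Optical Stark control of a QD exciton and of its spin has been demonstrated [11], and Stark tuning has been proposed for storing and releasing a photon in a cavity [12]. Our contribution is the sequence below and a bound on its errors that includes re-excitation by the rotating pulse itself. The proof is given in full in the supplementary material.

The QD has a ground state $|g\rangle$, a biexciton $|b\rangle$ and two excitons. The dipole of $|x\rangle$ points along the WG and does not couple to its mode, while that of $|y\rangle$ does. This is the geometry inferred in Ref. [3]. With a suitable choice of phases, the lowering operators are

$$a_x=|g\rangle\langle x|+|x\rangle\langle b|,\qquad a_y=|g\rangle\langle y|-|y\rangle\langle b|.$$

The circular combinations are $a_\pm=(a_x\pm a_y)/\sqrt2$ and $|\pm\rangle=(|x\rangle\pm|y\rangle)/\sqrt2$, and $N=a_x^\dagger a_x+a_y^\dagger a_y$ counts excitons. In the frame of the exciton line, with $\hbar=1$,

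$$H=-E_b|b\rangle\langle b|+\delta N+\frac S2\big(|x\rangle\langle x|-|y\rangle\langle y|\big)+\frac12\Big[S_\perp|y\rangle\langle x|+\Omega_1a_x^\dagger+\Omega_2e^{i\Delta t}a_+^\dagger+\text{h.c.}\Big].\tag{1}$$

The static shift $\delta$ describes slow spectral diffusion. $S$ is the fine-structure splitting, and $S_\perp$ accounts for a misalignment of its axes.

The loading pulse $\Omega_1(t)$ acts during $[0,T_1]$. The real release pulse $\Omega_2(t)$ acts during $[T_1,T]$, where $T=T_1+T_2$, and is red-detuned by $\Delta>E_b$. We write $\Delta'=\Delta-E_b$. Both envelopes are continuously differentiable, including at their ends, and have bounded second derivatives.

Each of $a_x$ and $a_y$ radiates into a Markovian channel at rate $\gamma$. The WG collects part of the $y$ channel, and its output passes a passive filter with $|F(\omega)|\le\min(1,\kappa/|\omega|)$. Uniform loss does not change normalized correlations, so we omit it. Let $n$ be the number of filtered photons in one cycle and $\rho$ their first-order coherence matrix. We define

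$$\mu=\langle n\rangle,\qquad G=\langle n(n-1)\rangle,\qquad g^{(2)}(0)=G/\mu^2,\qquad M=\operatorname{Tr}\rho^2/\mu^2 .$$

For two independent cycles with the same $\delta$ and a random relative phase, the co- and cross-polarized Hong-Ou-Mandel peaks have areas $(1+g^{(2)}(0)-M)/2$ and $(1+g^{(2)}(0))/2$. The raw visibility is therefore $V_{\rm TPI}=M/(1+g^{(2)}(0))$.

During loading, re-excitation photons leave through the $x$ channel and miss the WG. The release pulse then splits $|+\rangle$ from $|-\rangle$ by

$$w(t)=\frac{\Omega_2^2}{4}\Big(\frac1\Delta+\frac1{\Delta'}\Big).$$

Let $U(t)$ be the evolution from $T_1$ under $\frac w2(|x\rangle\langle y|+|y\rangle\langle x|)+\frac S2(|x\rangle\langle x|-|y\rangle\langle y|)$. The swap error is $\xi=|\langle y|U(T)|y\rangle|^2$. If $\int w\,dt=\pi$, it vanishes for $S=0$, and Duhamel's formula gives $\xi\le(ST_2/2)^2$ in general.

Two functions describe the loading. Both refer to the two-level system $\{g,x\}$ with drive $\Omega_1$ and decay $\gamma$. The first, $p(t)$, is its excited population when it starts in $g$ at time 0. The second, $q(t)$, is the excited population at $T_1$ when it starts in $g$ at time $t$.

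**Theorem.** Let $E_b$ and $\Delta$ be proportional to a large parameter $\Lambda$, with $0<E_b/\Delta<1$ fixed. Let $\Omega_2\propto\Lambda^{1/2}$ and $S_\perp=O(\Lambda^{-1})$. Keep everything else fixed, including $\gamma T_1$ and $\gamma T_2$. Then

$$G\le\big(\sqrt A+\sqrt B+\sqrt C\big)^2+O(\Lambda^{-5/2}),\tag{2}$$

where

$$A=\frac{\gamma}{4E_b^2}\int_0^{T_1}|\Omega_1|^2\,p(t)\Big[2\gamma(T-t)+2\xi+4\gamma\int_t^{T_1}q(s)\,ds\Big]dt,$$

$$B=\frac{\gamma^2}{8\Delta^4}\int_{T_1}^{T}(t-T_1)\,\Omega_2^4\,dt,\qquad C=\frac{\gamma|S_\perp|^2}{2}\int_0^{T_1}q(t)\Big(\int_0^t\sqrt{p(s)}\,ds\Big)^2dt .$$

Moreover, $\mu=p(T_1)\|F\varphi\|^2+O(\Lambda^{-1/2})$ for a wave packet $\varphi$ with $\|\varphi\|^2\ge e^{-\gamma T_2}(1-\xi)$. If this limit of $\mu$ is nonzero, then

$$1-M\le\frac{2r}{\|F\varphi\|^2}+O(\Lambda^{-3/2}),\qquad r=\frac{\gamma(\Delta^2+E_b^2)}{4\Delta^2\Delta'^2}\int\Omega_2^2\,dt.\tag{3}$$

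The term $A$ comes from Raman scattering through the virtual biexciton during loading. The term $B$ is re-excitation by the release pulse, and $C$ is unwanted precession. Both $A$ and $B$ require two radiative events during the pulses, which gives a factor $(\gamma T)^2$. The accompanying admixtures, $(\Omega_1/2E_b)^2$ and $(\Omega_2/2\Delta)^4$, each scale as $T^{-2}$. The pulse length thus cancels.

Next, we take $\sin^2$ envelopes with $\int\Omega_1dt=\int w\,dt=\pi$. For every $\delta$, the coefficients then obey

$$A\le\frac{3\pi^2}{8}\Big(0.64+\frac{T_2}{T_1}+\frac{\xi}{\gamma T_1}\Big)\frac{\gamma^2}{E_b^2},\qquad B=\frac{35\pi^2}{18}\frac{\gamma^2}{\Delta^2(1+\Delta/\Delta')^2},\tag{4}$$

and $C\lesssim0.0011\,\gamma|S_\perp|^2T_1^3$. On resonance, $p(T_1)\ge1-\gamma T_1/2$.

We use the lifetime $1/\gamma=201$ ps of QD1 in Ref. [3]. We set $T_1=55$ ps, which corresponds to an intensity full width at half maximum of 20 ps, as in that experiment. We assume $E_b=3.8$ meV and $S=5$ µeV, and choose $T_2=10$ ps, $\Delta=20$ meV and $\kappa=0.25$ ps$^{-1}$. The release pulse then has an area of about $11\pi$. The admixtures are small: $\Omega_1/2E_b\le0.01$ and $\Omega_2/2\Delta'\le0.14$.

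These values give $A\le2.3\times10^{-6}$, $B=1.0\times10^{-7}$ and $r=3.6\times10^{-4}$. We estimate the filter transmission by that of an exponential packet through a Lorentzian, $\kappa/(\kappa+\gamma/2)=0.99$. This gives $\mu\approx0.86\times0.95\times0.99=0.81$. Table I compares the outcome with earlier results.

**Table I.** Multiphoton error and visibility. The last two rows are leading-order values of the bounds in the model (1), without dephasing or stray light. The square-pulse formulas assume no narrow filter.

| Source | Type | $g^{(2)}(0)$ | $V_{\rm TPI}$ |
|---|---|---|---|
| GaAs QDs in WGs, best corrected values [3] | measured | 0.071 | 0.939 |
| Two-photon excitation [5] | measured | $7.5\times10^{-5}$ | – |
| Resonant square pulse, 20 ps [4] | theory | $2.5\times10^{-2}$ | – |
| Two-photon square pulse, 20 ps [4] | theory | $9\times10^{-4}$ | – |
| This work, aligned axes | theory | $\lesssim5\times10^{-6}$ | $\gtrsim0.999$ |
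| This work, axes misaligned by 5° | theory | $\lesssim1.5\times10^{-5}$ | $\gtrsim0.999$ |

To reach $5\times10^{-6}$, the two-photon formula would require pulses of about 1.5 ps. Their bandwidth would exceed the detuning $E_b/2$ on which that scheme relies.

The purity bound also tolerates dephasing. Equations (2) and (4) hold when a finite environment of fixed bandwidth couples to the exciton number. Such coupling damps the Rabi oscillation, but it enters the bound on $g^{(2)}(0)$ only through $\mu$. Inserting the preparation fidelity of 58% from Ref. [3] for $p(T_1)$ gives $g^{(2)}(0)\lesssim1.1\times10^{-5}$.

Finally, we state the limits of the result.

- The theorem is asymptotic, and we have not evaluated the constants in its remainders.
- Higher confined states, exciton spin flips, blinking and phonons at energies near $E_b$ lie outside the model.
- The sequence removes the multiphoton penalty on the raw visibility. It does not remove dephasing, so it would not by itself raise the corrected 0.939 of Ref. [3] or the visibility between remote QDs.
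- Coherent stray light with $n_s$ photons in the filter band adds up to $2\sqrt{n_s\mu}+n_s$ to $\sqrt G$. The tabulated purity requires $n_s/\mu$ below about $10^{-6}$.

The last requirement is easier to meet when $S$ exceeds the loading bandwidth, because both lasers can then be filtered out. The theorem covers this case. Two identical release pulses that each transfer half of the population give $\xi=0$ when their delay is adjusted within one precession period.

In conclusion, the second exciton of a WG-integrated QD can hold the excitation until the resonant laser is off. The leading multiphoton error is then set by $\gamma/E_b$ and $\gamma/\Delta$ rather than by the pulse length. At the pulse length of Ref. [3], the model bound is about four orders of magnitude below the value measured there and two orders below the prediction for two-photon excitation. No cavity or time gate is needed.

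### Associated content

Supplementary material: proof of the theorem, evaluation for $\sin^2$ pulses, and coupling to an environment.

**S1. Output field.** Let $K(t,s)$ be the propagator generated by $\mathcal G=-iH-\gamma N/2$. The amplitude for photons in channels $j_1,\dots,j_n$ at times $t_1<\dots<t_n$ is [13]

$$\gamma^{n/2}\langle g|K(\infty,t_n)\,a_{j_n}\cdots a_{j_2}K(t_2,t_1)\,a_{j_1}K(t_1,0)|g\rangle .$$

Let $\Psi$ be the resulting field state and $c(t)$ the annihilation operator of the $y$ channel. Then $\mu=\|Fc\Psi\|^2$ and $G=\|(F\otimes F)cc\Psi\|^2$, where the norms include integration over the arguments of $c$.

Put $\varepsilon=\Lambda^{-1/2}$. We say that a family of amplitudes has *size* $\eta$ if it is bounded by $\eta L^ne^{-\gamma(t_n-T)_+/2}$, with $L$ independent of $n$ and $\Lambda$. At most two photons are emitted after $T$. The weighted volume of the $n$-photon time domain is therefore $O(T^{n-2}/(n-2)!)$, which outweighs any exponential in $n$. Hence a family of size $\eta$ contributes $O(\eta)$ to both norms, even after summing over exponentially many terms for each $n$.

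**S2. Dressed frame.** In each stage, write $\mathcal G=-i\Lambda D+\varepsilon^{-1}\mathcal G_1+\mathcal G_2$ with bounded $\mathcal G_1$ and $\mathcal G_2$.

- During loading, $\Lambda D=-E_b|b\rangle\langle b|$ and $\mathcal G_1=0$.
- After $T_1$ we use the frame of the release laser. There $\Lambda D=\Delta N-E_b|b\rangle\langle b|$ and $\varepsilon^{-1}\mathcal G_1=-i\Omega_2(a_++a_+^\dagger)/2$.

We call the eigenspaces of $D$ *blocks*. Set $W=1+\sum_{k=1}^4\varepsilon^kW_k$ with block-off-diagonal $W_k$, and $h=\sum_{k=0}^2\varepsilon^kh_k$ with block-diagonal $h_k$. With $W_0=1$ and $W_{-1}=0$, solve for $k=1,\dots,4$

$$-i[D,W_k]+\mathcal G_1W_{k-1}+\mathcal G_2W_{k-2}-\dot W_{k-2}=\sum_{l=0}^{k-2}W_lh_{k-2-l}.$$

The diagonal part fixes $h_{k-2}$ and the off-diagonal part fixes $W_k$. By construction,

$$W^{-1}(\mathcal GW-\dot W)=-i\Lambda D+h+O(\varepsilon^3).$$

The remainder contains at most second derivatives of the envelopes, and $W=1$ at the ends of each pulse. Since $D$ is Hermitian, the propagators are bounded uniformly in $\Lambda$. By Duhamel's formula, dropping the remainder changes the amplitudes by a family of size $\varepsilon^3$. The jump operators become $\tilde a_j=W^{-1}a_jW$.

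*Loading.* With $\vartheta=\Omega_1/2E_b$, we find $W=1+\vartheta|b\rangle\langle x|-\vartheta^*|x\rangle\langle b|+O(\varepsilon^4)$. Jumps into $b$ are $O(\varepsilon^4)$, and we drop them. On the block $\{g,x,y\}$, up to $O(\varepsilon^4)$,

$$\tilde a_x=|g\rangle\langle x|+\vartheta|x\rangle\langle x|,\qquad\tilde a_y=|g\rangle\langle y|-\vartheta|y\rangle\langle x| .$$

On this block, $h$ is the original generator plus an $O(\varepsilon^2)$ shift of $|x\rangle$.

*Release.* With $\theta=\Omega_2/2\Delta$ and $\theta'=\Omega_2/2\Delta'$, we find $W_2=h_1=0$ and

$$W=1+\theta\big(|g\rangle\langle+|-|+\rangle\langle g|\big)+\theta'\big(|-\rangle\langle b|-|b\rangle\langle-|\big)+O(\varepsilon^3).$$

The term $h_0$ shifts $|+\rangle$ by $\Delta\theta^2$ and $|-\rangle$ by $-\Delta'\theta'^2$. The difference is $w$. At zeroth order the exciton therefore evolves by $U(t)e^{-\gamma(t-T_1)/2}$, up to a phase.

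Elements of $\tilde a_j$ that lower $N$ by one are $O(1)$. Those that conserve $N$ or lower it by two are $O(\varepsilon)$, and those that raise it are $O(\varepsilon^2)$. Up to $O(\varepsilon^3)$, the only raising element out of $g$ is $\langle+|\tilde a_+|g\rangle=-\theta^2$. On $N\le1$, the first-order parts are

$$\tilde a_+^{(1)}=\theta\big(|+\rangle\langle+|-|g\rangle\langle g|\big)-\theta'|-\rangle\langle-|,\qquad\tilde a_-^{(1)}=(\theta-\theta')|+\rangle\langle-|.\tag{5}$$

**S3. Paths and the filter.** A *path* specifies, for each photon, its channel, whether it is emitted before or after $T_1$, and the blocks between which the QD jumps. Its amplitude is $e^{-i\sum_k\nu_kt_k}f(t_1,\dots,t_n)$. The function $f$ and its first derivatives have a size given by the product of the orders of the jump elements.

The frequency $\nu_k$ is zero for photons emitted before $T_1$ and for jumps $N=1\to0$. We call these photons *resonant*. For all other jumps,

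$$\nu_k\in\{-E_b,\,-\Delta,\,-2\Delta,\,E_b-2\Delta,\,\Delta-E_b,\,E_b-3\Delta\},$$

so $|\nu_k|$ is proportional to $\Lambda$. A path with such an off-resonant photon has size $O(\varepsilon)$. Either that jump is itself small, or it starts in $b$, which is reached only by a raising jump.

Consider a term in which $c$ removes an off-resonant photon. With the other times fixed, it has the form $u(t)=e^{-i\nu t}f(t)$ on an interval. Integration by parts gives $|\hat u(\omega)|\le v/|\omega-\nu|$, where $v=2\sup|f|+\int|\dot f|\,dt$. We split the frequency integral at $|\omega|=|\nu|/2$. Inside, we use $\int|F|^2d\omega/2\pi\le\kappa$, and outside, $|F|\le2\kappa/|\nu|$. This yields

$$\|Fu\|^2\le4\big(\kappa v^2+\kappa^2\|u\|^2\big)/\nu^2 .$$

The filter thus supplies a further factor $O(\varepsilon^2)$. The interval length adds at most a linear factor to $v$, which the exponential decay absorbs. All terms in which $c$ removes an off-resonant photon therefore sum to $O(\varepsilon^3)$.

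**S4. Proof of Eq. (2).** It remains to treat pairs of resonant $y$ photons, for which we use $|F|\le1$.

At zeroth order, the loading keeps the QD in $\{g,x\}$, where $\tilde a_y$ vanishes. A $y$ photon before $T_1$ therefore costs one factor $\vartheta$ or $S_\perp$. If instead both photons are emitted after $T_1$, a raising jump out of $g$ must occur between them. Each of these three possibilities is $O(\varepsilon^2)$. With an error $O(\varepsilon^3)$, all other factors can be taken at zeroth order. We bound the squared norm of each family by summing over photon records.

*One factor $\vartheta$.* The first $y$ photon is emitted at rate $\gamma|\vartheta|^2p(t)$ and leaves the QD in $y$. It is followed by $m\le2$ further $y$ photons.

For $m\ge1$, the QD must decay before $T$ or still be in $y$ at $T$. Thus $P(m\ge1)\le\gamma(T-t)+\xi$. For $m=2$, it must decay before $T_1$ and be reloaded. Thus $P(m=2)\le\gamma\int_t^{T_1}q\,ds$. The number of ordered pairs has mean

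$$\langle(m+1)m\rangle=2P(m\ge1)+4P(m=2),$$

which gives the bound $A$.

*One raising jump.* A $y$ photon has been emitted between $T_1$ and $t$ with probability at most $\gamma(t-T_1)$. The QD is then raised at rate $\gamma\theta^4$, summed over both channels. It emits another resonant $y$ photon with probability at most one. Counting both orderings of the pair gives $2\gamma^2\int(t-T_1)\theta^4dt=B$.

*One factor $S_\perp$.* The norm of the $y$ component of the QD–field state grows at a rate of at most $|S_\perp|\sqrt p/2$. Its population is therefore at most $(|S_\perp|^2/4)(\int_0^t\sqrt p\,ds)^2$. It emits at rate $\gamma$, and a second $y$ photon requires reloading, which has probability $q(t)$. Counting both orderings gives $C$.

The triangle inequality now yields $\sqrt G\le\sqrt A+\sqrt B+\sqrt C+O(\varepsilon^3)$. Since $A$, $B$ and $C$ are $O(\varepsilon^4)$, squaring proves Eq. (2).

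**S5. Proof of Eq. (3).** The same expansion gives

$$Fc\Psi=(F\varphi)\otimes\chi+R+O(\varepsilon^2).$$

Here $\chi$ is the field emitted during loading, projected on the QD ending in $x$, so $\|\chi\|^2=p(T_1)$. The packet $\varphi$ is the zeroth-order emission amplitude, with

$$|\varphi(t)|^2=\gamma e^{-\gamma(t-T_1)}|\langle y|U(t)|x\rangle|^2\qquad(t\ge T_1).$$

Integrating this over $t>T$ gives the stated bound on $\|\varphi\|^2$.

The vector $R$ collects the paths with one resonant $y$ photon and exactly one jump from Eq. (5). Such jumps occur at rate $\gamma\theta^2$ in $g$ and $|+\rangle$, and at the larger rate $\gamma[\theta'^2+(\theta'-\theta)^2]$ in $|-\rangle$. The integral of the larger rate is $r$. Hence $\|R\|^2\le p(T_1)\,r=O(\varepsilon^2)$, and the formula for $\mu$ follows.

The weight of $\rho$ orthogonal to $F\varphi$ is at most $\|R\|^2+O(\varepsilon^3)$. Its largest eigenvalue $\lambda$ therefore satisfies $\mu-\lambda\le p(T_1)\,r+O(\varepsilon^3)$. Finally,

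$$M\ge(\lambda/\mu)^2\ge1-2(\mu-\lambda)/\mu,$$

which proves Eq. (3). ∎

**S6. Evaluation for $\sin^2$ pulses.** Let $\Omega_1=(2\pi/T_1)\sin^2(\pi t/T_1)$, $\Theta(t)=\int_0^t\Omega_1ds$ and $p_0=\sin^2(\Theta/2)$. For any detuning, $\dot p\le\Omega_1\sqrt{p(1-p)}$. This implies $p\le p_0$ and $q\le1-p_0$. The function $p_0$ increases and obeys $p_0(t)+p_0(T_1-t)=1$. We need two integrals:

$$\Phi=\int\Omega_1^2dt=\frac{3\pi^2}{2T_1},\qquad I=\int p_0(1-p_0)\,dt=\frac{1-J_1(1)}{8}\,T_1<0.07\,T_1 .$$

The second follows from Bessel's integral, since $2\Theta=z-\sin z$ with $z=2\pi t/T_1$.

Monotonicity gives $p_0(t)\int_t^{T_1}(1-p_0)\,ds\le\int_t^{T_1}p_0(1-p_0)\,ds$. Pairing $t$ with $T_1-t$ then yields

$$\int\Omega_1^2p_0\,dt=\frac\Phi2,\qquad\int\Omega_1^2p_0\,(T_1-t)\,dt\le\frac{\Phi T_1}{4},\qquad\int\Omega_1^2p_0\int_t^{T_1}(1-p_0)\,ds\,dt\le\frac{\Phi I}{2}.$$

Therefore $A\le(\gamma\Phi/4E_b^2)(\gamma T_1/2+2\gamma I+\gamma T_2+\xi)$, which gives the first part of Eq. (4).

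For the release pulse, symmetry gives $B=\gamma^2T_2\int\theta^4dt$. The $\sin^2$ shape has $T_2\int\theta^4dt=\frac{35}{18}(\int\theta^2dt)^2$, and $\int w\,dt=\pi$ fixes $\int\theta^2dt=\pi/[\Delta(1+\Delta/\Delta')]$. This gives the second part.

For $C$, a ten-step trapezoidal rule gives $\int(1-p_0)(\int_0^t\sqrt{p_0}\,ds)^2dt\approx0.0022\,T_1^3$. A misalignment of 5° corresponds to $|S_\perp|\approx S\sin10^\circ$ and gives $C\lesssim1.6\times10^{-6}$.

On resonance, let $\mathcal F$ be the overlap of the two-level density matrix with the lossless solution. The master equation and the Cauchy–Schwarz inequality give $\dot{\mathcal F}\ge-\gamma\sqrt{p_0\,p\,\mathcal F}\ge-\gamma p_0$. Hence $p(T_1)=\mathcal F(T_1)\ge1-\gamma T_1/2$.

**S7. Coupling to an environment.** Add $H_{\rm env}+N\otimes Z$ to Eq. (1), with $\Lambda$-independent Hermitian operators on a finite-dimensional space. This term is block diagonal in both stages and belongs to $\mathcal G_2$. It leaves the displayed terms of $W$ and $\tilde a_j$ unchanged. It also acts identically on $x$ and $y$, so $U$ and $\xi$ are unchanged.

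Steps S1–S4 then apply with amplitudes that take values in the environment space, and with $q$ maximized over environment states. The inequality $\dot p\le|\Omega_1|\sqrt{p(1-p)}$ still holds. Equations (2) and (4) follow. Equation (3) does not extend, because the photon becomes entangled with the environment.

### References

[1] P. Senellart, G. Solomon, and A. White, Nat. Nanotechnol. **12**, 1026 (2017).

[2] Ł. Dusanowski, S.-H. Kwon, C. Schneider, and S. Höfling, Phys. Rev. Lett. **122**, 173602 (2019).

[3] F. Hornung et al., arXiv:2310.11899 (2023).

[4] L. Hanschke et al., npj Quantum Inf. **4**, 43 (2018). We quote their short-pulse formulas for a biexciton decay rate of $2\gamma$.

[5] L. Schweickert et al., Appl. Phys. Lett. **112**, 093106 (2018).

[6] F. Sbresny et al., Phys. Rev. Lett. **128**, 093603 (2022); Y. Wei et al., Nat. Nanotechnol. **17**, 470 (2022).

[7] N. Heinisch et al., arXiv:2602.18153 (2026).

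[8] F. Sbresny et al., arXiv:2506.22378 (2025); L. Jehle et al., arXiv:2507.07082 (2025).

[9] E. M. González-Ruiz, J. Bjerlin, O. A. D. Sandberg, and A. S. Sørensen, arXiv:2412.06679 (2024); P. Zahalka et al., arXiv:2609.05387 (2026).

[10] H. Ollivier et al., ACS Photonics **7**, 1050 (2020); R. H. Alhandhal and A. C. Dada, arXiv:2612.50334 (2026).

[11] T. Unold et al., Phys. Rev. Lett. **92**, 157401 (2004); E. Poem et al., Phys. Rev. Lett. **107**, 087401 (2011).

[12] R. Johne and A. Fiore, arXiv:1110.2364 (2011).

[13] K. A. Fischer, R. Trivedi, V. Ramasesh, I. Siddiqi, and J. Vučković, Quantum **2**, 69 (2018).
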